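\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathfrak{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\NCP}{\mathsf{NCP}}
\newcommand{\fNCP}{\mathsf{fNCP}}
\newcommand{\wNCP}{\mathsf{wNCP}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
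\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{Fields of covariances on non-commutative probability spaces in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the fields of covariances on all $W^*$-algebras with normal states, without assuming continuity, closability or injectivity. They correspond bijectively to the pairs formed by a constant $\alpha>0$ and a function $F\colon[0,\infty)\to(0,\infty)$ that is operator monotone on $(0,\infty)$ and satisfies $F(0)\le F(0+)$. Ciaglia, Di Cosmo and González-Bravo had classified the continuous fields in finite dimensions, which are those with $F(0)=F(0+)$. Our argument also covers degenerate covariances and arbitrary states on unital $C^*$-algebras. In that generality we find the smallest and the largest field with a given finite-dimensional restriction, and we determine exactly when the two coincide. In particular, a continuous finite-dimensional field has exactly one closable extension to all $C^*$-algebras, and it has no other extension if and only if $F(t)/t\to0$ at infinity. By duality, we obtain the Morozova--Čencov--Petz classification of monotone metric tensors on arbitrary $W^*$-algebras.
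\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}\label{sec:intro}

Information geometry selects its metric tensors by requiring that they do not grow when data are processed. For finite outcome spaces, this requirement leaves only the multiples of the Fisher--Rao metric tensor \cite{Cencov}. For finite-level quantum systems, it leaves a family indexed by operator monotone functions \cite{MC,Petz96}, whose inverses are the quantum covariances of \cite{GHP}.

Ciaglia, Di Cosmo and González-Bravo \cite{CDG} merged the two statements by means of the notion of a \emph{field of covariances}. Such a field assigns to a $C^*$-algebra $\A$ with a state $\rho$ an inner product $\C_\rho$ on the quotient of $\A$ by the Gelfand ideal, in such a way that state-preserving completely positive unital maps become contractions. Their main theorem concerns finite-dimensional algebras and fields that are continuous along a suitable class of sequences of states. It says that these fields are exactly those of the form
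\begin{equation}\label{eq:CDG}
\C_\rho(\xi,\eta)=\ip{F(\Delta_\rho)^{1/2}\xi}{F(\Delta_\rho)^{1/2}\eta}+(\alpha-F(1))\ip{\xi}{\Omega}\ip{\Omega}{\eta},
\end{equation}
where $\Omega$ is the GNS vector of $\rho$, $\Delta_\rho$ is the modular operator, $\alpha>0$, and $F\colon[0,\infty)\to(0,\infty)$ is continuous and operator monotone.

This leaves two questions. The first is what happens in infinite dimensions. It is raised in the conclusions of \cite{CDG}, where injective $W^*$-algebras are proposed as a first setting, and where domain and closability conditions are expected to be needed. One half of the answer is known: for faithful normal states, forms like \eqref{eq:CDG} are monotone on every $W^*$-algebra. This goes back to Petz's work on quasi-entropies \cite{Petz85}; see also \cite{Donoghue,PW} and the recent treatment by Wirth \cite{Wirth}. The missing half is that there are no other monotone forms. Uniqueness theorems in infinite dimensions are available for classical probability \cite{AJLS,BBM,Le}, but the non-commutative classifications that we know of \cite{Petz96,Kumagai,Yamagata,CDG} are all finite-dimensional.

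The second question is whether continuity is needed. Yamagata \cite{Yamagata} dispenses with it for metrics at invertible matrices, under the stronger requirement of monotonicity with respect to trace non-increasing maps and additive noise. In \cite{CDG}, continuity is used both for irrational tracial states and for non-faithful states.
\\

We answer both questions. We work with positive \emph{semidefinite} forms on the algebra itself, which we call monotone fields, and we assume nothing about them beyond monotonicity. Our main result, theorem \ref{thm:main}, attaches to each monotone field a constant $\alpha\ge0$, an operator monotone function $F\colon(0,\infty)\to[0,\infty)$, and two numbers
\[
0\le\gamma_0\le\lim_{t\to0}F(t),\qquad 0\le\gamma_\infty\le\lim_{t\to\infty}F(t)/t .
\]
These data determine the field at every normal state of every $W^*$-algebra, and all such data occur. At arbitrary states of $C^*$-algebras, they confine the field between two explicit monotone fields, which coincide exactly when $\gamma_0$ and $\gamma_\infty$ take their largest values. The consequences are as follows.

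\begin{itemize}
\item On $W^*$-algebras of any type, injective or not, every field of covariances is given by \eqref{eq:CDG}, where now $F(0)\le F(0+)$ may be a strict inequality (theorem \ref{thm:cov}). Closability is automatic. The only effect of the continuity assumption of \cite{CDG} is to exclude a jump of $F$ at $0$.
\item On $C^*$-algebras, each field classified in \cite{CDG} has exactly one closable extension. It has further, non-closable, extensions precisely when $\lim_{t\to\infty}F(t)/t>0$, as happens for $F(t)=(1+t)/2$ (theorem \ref{thm:cov}).
\item The monotone metric tensors on the faithful normal states of $W^*$-algebras are exactly those given by Petz's formula (theorem \ref{thm:petz}). Non-regular metrics, such as the Bogoliubov--Kubo--Mori one, are included.
\end{itemize}

The proof does not approximate an algebra by matrix algebras, and this is why injectivity plays no role. We first show that an element $a$ may be traded for the corner element $a\otimes e_{12}$ of $M_2(\A)$. That element is the image of an element of a finite direct sum of copies of $M_2$, which gives an upper estimate for its covariance. The same construction in the commutant gives a lower estimate. For a single element the two estimates do not match. However, they can be made tangent to each other at any chosen point of the modular spectrum, and a Hilbert space argument shows that only one Hermitian form fits between all these tangent bounds.
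\\

\noindent\textbf{Structure of the paper.}
Section \ref{sec:prelim} collects the operator algebraic tools and describes the categories we consider. Section \ref{sec:fields} introduces monotone fields and constructs the two extremal ones. Section \ref{sec:char} contains the classification: proposition \ref{prop:finite} extracts the parameters from finite-dimensional algebras, proposition \ref{prop:corner} performs the reduction to corner elements, propositions \ref{prop:upper} and \ref{prop:lower} give the two estimates, and lemma \ref{lem:rigid} combines them, leading to theorems \ref{thm:main} and \ref{thm:cov}. Section \ref{sec:metrics} deals with metric tensors, and section \ref{sec:concl} indicates what remains open.

\section{Operator algebras and categories of non-commutative probability spaces}\label{sec:prelim}

All $C^*$-algebras are unital, with unit $\I$ and involution $\dagger$. Sesquilinear forms are linear in the second argument, and we abbreviate $\C(a,a)$ to $\C(a)$. We write $M_n$ for the complex $n\times n$ matrices, $e_{jk}$ for the matrix units, and $\tau$ for the tracial state of $M_2$. Standard facts on operator algebras can be found in \cite{BR,Takesaki}.

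\subsection{States and the modular operator}

Let $\rho$ be a state on $\A$, with GNS triple $(\Hs_\rho,\pi,\Omega)$. We put $\xi_a=\pi(a)\Omega$ and
\[
\ell(a)=\rho(a^\dagger a),\qquad r(a)=\rho(aa^\dagger).
\]
The Gelfand ideal is $\N_\rho=\{a:\ell(a)=0\}$, and its adjoint is $\N_\rho^\dagger=\{a:r(a)=0\}$.

Let $\M=\pi(\A)''$, let $p\in\M$ be the projection onto $\overline{\M'\Omega}$, and let $q=\I-p$. On $p\Hs_\rho$, the vector $\Omega$ is cyclic and separating for $p\M p$, whose commutant there is the restriction of $\M'$. Let $\Delta$ be the corresponding modular operator. It is positive, self-adjoint and injective, it fixes $\Omega$, and it has the following properties \cite[section 2.5.2]{BR}.
\begin{enumerate}[(M1)]
\item $p\M p\,\Omega$ is a core for $\Delta^{1/2}$, and $\|\Delta^{1/2}x\Omega\|=\|x^\dagger\Omega\|$ for $x\in p\M p$.
\item $\M'\Omega$ is a core for $\Delta^{-1/2}$, and $\|\Delta^{-1/2}y\Omega\|=\|y^\dagger\Omega\|$ for $y\in\M'$.
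\end{enumerate}
We set $\Delta_\rho=\Delta\oplus0$ on $p\Hs_\rho\oplus q\Hs_\rho$. In finite dimensions, this is the operator used in \cite{CDG}.

It is convenient to replace $\Delta$ with a bounded operator, following Pusz and Woronowicz \cite{PW}. Let $\K_\rho$ be the Hausdorff completion of $\M$ for the semi-inner product
\[
\ip{x}{y}=\ip{x\Omega}{y\Omega}+\ip{y^\dagger\Omega}{x^\dagger\Omega}.
\]
Denote by $[x]$ the class of $x$, and write $[a]=[\pi(a)]$ for $a\in\A$. By Kaplansky's theorem, $[\A]$ is dense in $\K_\rho$. The second summand above defines an operator $0\le X\le1$ on $\K_\rho$, and
\[
\ip{[a]}{X[a]}=r(a),\qquad \ip{[a]}{(1-X)[a]}=\ell(a).
\]
Let $P_0$, $P$, $P_1$ be the spectral projections of $X$ for $\{0\}$, $(0,1)$, $\{1\}$. Let $Z_0\le P_0$ and $Z_1\le P_1$ be the projections onto the closures of $[\N_\rho^\dagger]$ and $[\N_\rho]$, respectively.

\begin{lemma}\label{lem:K}
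For $x\in\M$, one has $P_0[x]=[qxp]$, $P[x]=[pxp]$ and $P_1[x]=[pxq]$. If $\varphi$ is a bounded Borel function on $[0,1]$ and $a\in\A$, then
\begin{equation}\label{eq:dictionary}
\ip{[a]}{\varphi(X)[a]}=\varphi(0)\|q\xi_a\|^2+\varphi(1)\|q\xi_{a^\dagger}\|^2+\int_{(0,\infty)}(1+t)\,\varphi\Big(\frac{t}{1+t}\Big)\,d\|E_tp\xi_a\|^2,
\end{equation}
where $E_t$ is the spectral resolution of $\Delta$. If $\A$ is a $W^*$-algebra and $\rho$ is normal, then $Z_0=P_0$ and $Z_1=P_1$.
\end{lemma}

\begin{proof}
Since $q\Omega=0$, we have $[q\M q]=0$, and the spaces $[q\M p]$, $[p\M p]$, $[p\M q]$ are mutually orthogonal for each of the two summands of the inner product. Their closures therefore reduce $X$ and add up to $\K_\rho$. We have $X=0$ on the first and $X=1$ on the third. By (M1), the map $[x]\mapsto(1+\Delta)^{1/2}x\Omega$, $x\in p\M p$, extends to a unitary from the second onto $p\Hs_\rho$. It carries $X$ to $\Delta(1+\Delta)^{-1}$, for which neither $0$ nor $1$ is an eigenvalue. This proves the first two claims. In the normal case $\pi(\A)=\M$, so every element of $q\M p$ is the image of an element of $\N_\rho^\dagger$, and every element of $p\M q$ is the image of an element of $\N_\rho$.
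\end{proof}

\subsection{Operator monotone functions}

For an operator monotone $F\colon(0,\infty)\to[0,\infty)$, put $F(0+)=\lim_{t\to0}F(t)$ and $F'(\infty)=\lim_{t\to\infty}F(t)/t$. We use the following facts \cite[chapter V]{Bhatia}, \cite{KA}.
\begin{enumerate}[(O1)]
\item There is a finite positive measure $\nu$ on $(0,\infty)$ such that
\[
F(t)=F(0+)+F'(\infty)\,t+\int\frac{(1+\lambda)t}{t+\lambda}\,d\nu(\lambda).
\]
In particular, $F$ is smooth and concave.
\item If $F\not\equiv0$, then $F>0$, and $t/F(t)$ is operator monotone.
\item Every operator concave function from $(0,\infty)$ to $[0,\infty)$ is operator monotone.
\end{enumerate}

\subsection{Admissible categories}

The category $\NCP$ of \cite{CDG} has the pairs $(\A,\rho)$ as objects. A morphism from $(\A,\rho)$ to $(\B,\sigma)$ is given by a completely positive unital (CPU) map $\Phi\colon\B\to\A$ with $\rho\circ\Phi=\sigma$; we call such a map \emph{state-preserving}. The Kadison--Schwarz inequality gives
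\begin{equation}\label{eq:KS}
\ell(\Phi(b))\le\ell(b),\qquad r(\Phi(b))\le r(b).
\end{equation}
We call $(\A,\rho)$ a \emph{$W^*$-object} if $\A$ is a $W^*$-algebra and $\rho$ is normal. We write $\rho_2$ for the state $\rho\otimes\tau$ on $M_2(\A)=\A\otimes M_2$.

\begin{definition}\label{def:adm}
A subcategory $\D$ of $\NCP$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item it contains all finite-dimensional objects;
\item it contains $(M_2(\A),\rho_2)$ whenever it contains $(\A,\rho)$;
\item either it is full, or its objects are $W^*$-objects and its morphisms are all the normal state-preserving CPU maps between them.
\end{enumerate}
\end{definition}

Examples are $\NCP$ itself, the category $\fNCP$ of finite-dimensional objects, the category $\wNCP$ of all $W^*$-objects and normal maps, and the full subcategory of injective $W^*$-objects proposed in \cite{CDG}. All the maps constructed in section \ref{sec:char} are normal when the objects involved are $W^*$-objects, so the two cases in (iii) need not be distinguished there.

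\section{Fields of covariances and monotone fields}\label{sec:fields}

\begin{definition}\label{def:field}
A \emph{monotone field} on a subcategory $\D$ of $\NCP$ assigns to each object $(\A,\rho)$ a positive semidefinite Hermitian form $\C_\rho$ on $\A$, so that
\begin{equation}\label{eq:mono}
\C_\rho(\Phi(b))\le\C_\sigma(b)\qquad(b\in\B)
\end{equation}
whenever $\Phi\colon\B\to\A$ gives a morphism of $\D$ from $(\A,\rho)$ to $(\B,\sigma)$. It is a \emph{field of covariances} if, in addition, $\{a:\C_\rho(a)=0\}=\N_\rho$ for every object.
\end{definition}

The second notion is the one introduced in \cite{CDG}: completing $\A/\N_\rho$ with respect to $\C_\rho$ turns \eqref{eq:mono} into a contravariant functor to Hilbert spaces and contractions. We regard the forms of a field of covariances also as forms on $\pi(\A)\Omega\cong\A/\N_\rho$. The field is \emph{closable} if each of them is closable in $\Hs_\rho$.

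\begin{definition}\label{def:datum}
A \emph{datum} is a quadruple $(\alpha,F,\gamma_0,\gamma_\infty)$, where $\alpha\ge0$, the function $F\colon(0,\infty)\to[0,\infty)$ is operator monotone, $0\le\gamma_0\le F(0+)$, and $0\le\gamma_\infty\le F'(\infty)$. Its \emph{jumps} are
\[
j_0=F(0+)-\gamma_0,\qquad j_1=F'(\infty)-\gamma_\infty .
\]
Its \emph{profile} is the function $f$ on $[0,1]$ given by
\[
f(0)=\gamma_0,\qquad f(s)=(1-s)F\Big(\frac{s}{1-s}\Big)\quad(0<s<1),\qquad f(1)=\gamma_\infty .
\]
\end{definition}

Note that $f(0+)=F(0+)$ and $f(1-)=F'(\infty)$. For a given datum and any object of $\NCP$, define two Hermitian forms by
\begin{align}
\C^{\min}_\rho(a)&=\ip{[a]}{f(X)[a]}+(\alpha-F(1))|\rho(a)|^2,\label{eq:min}\\
\C^{\max}_\rho(a)&=\C^{\min}_\rho(a)+j_0\|(P_0-Z_0)[a]\|^2+j_1\|(P_1-Z_1)[a]\|^2 .\label{eq:max}
\end{align}
By lemma \ref{lem:K}, the first one is
\begin{equation}\label{eq:minexplicit}
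\C^{\min}_\rho(a)=\|F(\Delta)^{1/2}p\xi_a\|^2+\gamma_0\|q\xi_a\|^2+\gamma_\infty\|q\xi_{a^\dagger}\|^2+(\alpha-F(1))|\rho(a)|^2 .
\end{equation}

The next proof follows the familiar route through Löwner's representation and parallel sums (compare \cite{Donoghue,KA,Wirth}), with some care for the two endpoints.

\begin{proposition}\label{prop:models}
For every datum, $\C^{\min}$ and $\C^{\max}$ are monotone fields on $\NCP$.
\end{proposition}

\begin{proof}
Since $\Delta\Omega=\Omega$, the first term in \eqref{eq:minexplicit} is at least $F(1)|\rho(a)|^2$. Both forms are therefore positive semidefinite. The quantity $|\rho(a)|^2$ is invariant under state-preserving maps, so we may ignore it in checking \eqref{eq:mono}. Let us call a family of operators $Y$ on the spaces $\K_\rho$ \emph{monotone} if the forms $\ip{[a]}{Y[a]}$ satisfy \eqref{eq:mono}. By \eqref{eq:KS}, $X$ and $1-X$ are monotone.

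For $\lambda>0$, let $h_\lambda(s)=s(1-s)/(s+\lambda(1-s))$. Completing the square in $\K_\rho$ and using the density of $[\A]$, we find
\[
\ip{[a]}{h_\lambda(X)[a]}=\inf_{b\in\A}\big\{\ell(a-b)+\lambda^{-1}r(b)\big\}.
\]
Hence $h_\lambda(X)$ is monotone by \eqref{eq:KS}. So are the strong limits
\[
\lim_{\lambda\to0}h_\lambda(X)=1-X-P_0,\qquad\lim_{\lambda\to\infty}\lambda h_\lambda(X)=X-P_1 .
\]
Since $(1-X)Z_0=Z_0$ and $XZ_1=Z_1$, we also have
\[
\ip{[a]}{(1-X-Z_0)[a]}=\inf_{b\in\N_\rho^\dagger}\ell(a-b),\qquad
\ip{[a]}{(X-Z_1)[a]}=\inf_{b\in\N_\rho}r(a-b).
\]
By \eqref{eq:KS}, a state-preserving CPU map sends $\N_\sigma$ into $\N_\rho$ and $\N^\dagger_\sigma$ into $\N^\dagger_\rho$. Thus $1-X-Z_0$ and $X-Z_1$ are monotone too. Finally, (O1) gives
\[
f(X)=\gamma_0(1-X)+\gamma_\infty X+j_0(1-X-P_0)+j_1(X-P_1)+\int(1+\lambda)h_\lambda(X)\,d\nu(\lambda).
\]
This proves the claim for $\C^{\min}$. The operator belonging to $\C^{\max}$ is obtained by replacing $P_0,P_1$ with $Z_0,Z_1$ on the right-hand side.
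\end{proof}

\begin{remark}[The two fields can differ]\label{rem:example}
Let $\A=C([0,1],M_2)$ and
\[
\rho(a)=\tfrac12a(0)_{11}+\tfrac12\int_0^1\tau(a(t))\,dt .
\]
This state is faithful, so $Z_0=Z_1=0$. For $b_n(t)=\max(1-nt,0)\,e_{21}$, the sequence $[b_n]$ is Cauchy in $\K_\rho$, while $\ell(b_n)\to\frac12$ and $r(b_n)\to0$. Its limit is a nonzero vector in $\ker X$, so $P_0\ne0$. The adjoints $b_n^\dagger$ show that $P_1\neq0$. Since $[\A]$ is dense in $\K_\rho$, it follows that $\C^{\min}_\rho\ne\C^{\max}_\rho$ as soon as $j_0+j_1>0$.
\end{remark}

\section{Characterization of monotone fields}\label{sec:char}

Until the statement of theorem \ref{thm:main}, $\C$ is a fixed monotone field on an admissible category $\D$, and all objects and maps belong to $\D$.

\subsection{Finite-dimensional algebras}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $\Phi\colon\B\to\A$ and $\Psi\colon\A\to\B$ are state-preserving CPU maps with $\Phi(b)=a$ and $\Psi(a)=b$, then $\C_\rho(a)=\C_\sigma(b)$. In particular, state-preserving $*$-isomorphisms preserve the Hermitian forms of $\C$.
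\item If $E\colon\A\to\A$ is a state-preserving CPU idempotent, then its range and its kernel are $\C_\rho$-orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:mono} twice, and polarize. For (b), let $E(x)=x$ and $E(z)=0$. Then $\C_\rho(x)\le\C_\rho(x+\lambda z)$ for all $\lambda\in\mathbb C$, which forces $\C_\rho(x,z)=0$.
\end{proof}

The following proposition reuses several finite-dimensional devices from \cite{Petz96,CDG,Yamagata}: diagonal unitaries, retraction onto $M_2\oplus\mathbb C$, an additive functional equation, and the diagonal embedding. We give the whole argument, because we assume neither continuity, nor faithfulness, nor definiteness.

\begin{proposition}\label{prop:finite}
There is a datum $(\alpha,F,\gamma_0,\gamma_\infty)$, with $\alpha$ the value of $\C$ at $1\in\mathbb C$, that has the following properties. Let $f$ be its profile, and put
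\[
m(x,y)=(x+y)f\Big(\frac{y}{x+y}\Big)\quad(x,y\ge0,\ x+y>0),\qquad m(0,0)=0 .
\]
Then $f$ is concave on $[0,1]$, and $m$ is positively homogeneous and superadditive. Moreover, let $\B\subseteq M_N$ be a block-diagonal direct sum of full matrix algebras, and let $\sigma=\Tr(\diag(p_1,\dots,p_N)\,\cdot\,)$ be a state on it. If $b\in\B$ has diagonal part $b_{\mathrm d}$, then
\begin{equation}\label{eq:matrix}
\C_\sigma(b)=\C_\sigma(b_{\mathrm d})+\sum_{j\ne k}|b_{jk}|^2\,m(p_k,p_j).
\end{equation}
\end{proposition}

\begin{proof}
For $x,y\ge0$ with $x+y\le1$, let $\sigma_{x,y}$ be the state on $M_2\oplus\mathbb C$ with density $\diag(y,x)\oplus(1-x-y)$, and put $\mu(x,y)=\C_{\sigma_{x,y}}((e_{12},0))$.

We first prove \eqref{eq:matrix} with $\mu$ in place of $m$. Conjugation by a diagonal unitary $\diag(z_1,\dots,z_N)$ preserves $\sigma$ and multiplies $e_{jk}$ by $z_j\bar z_k$. For $j\neq k$, these characters of the torus are nontrivial and pairwise distinct. By lemma \ref{lem:basic}(a), the off-diagonal matrix units of $\B$ are thus orthogonal to each other and to the diagonal.

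Fix such a unit $e_{jk}$, put $e=e_{jj}+e_{kk}$, and identify $e\B e$ with $M_2$ so that $e_{jk}$ becomes $e_{12}$. Let $\omega$ be the state $\sigma((\I-e)\cdot(\I-e))/\sigma(\I-e)$ if $\sigma(\I-e)>0$, and let $\omega=\sigma$ otherwise. The CPU maps
\[
(c,z)\mapsto c+z(\I-e),\qquad b\mapsto(ebe,\omega(b))
\]
between $(M_2\oplus\mathbb C,\sigma_{p_k,p_j})$ and $(\B,\sigma)$ are state-preserving, and they exchange $(e_{12},0)$ and $e_{jk}$. Hence $\C_\sigma(e_{jk})=\mu(p_k,p_j)$, as required.

Next, give $M_2\oplus M_2\oplus\mathbb C$ the state whose first two blocks have densities $\diag(y_1,x_1)$ and $\diag(y_2,x_2)$. The embedding $(c,z)\mapsto(c,c,z)$ yields
\begin{equation}\label{eq:super}
\mu(x_1,y_1)+\mu(x_2,y_2)\le\mu(x_1+x_2,y_1+y_2).
\end{equation}
Suppose that $(x_1,y_1)=\theta(x,y)$ and $(x_2,y_2)=(1-\theta)(x,y)$, with $\theta\in[0,1]$. Then the map $(c_1,c_2,z)\mapsto(\theta c_1+(1-\theta)c_2,z)$ is state-preserving as well, so \eqref{eq:super} is an equality. For $x+y=1$, the function $\lambda\mapsto\mu(\lambda x,\lambda y)$ is therefore additive on $[0,1]$. Being nonnegative, it is nondecreasing, and hence linear. Consequently, $\mu$ extends to a positively homogeneous and superadditive function $m$ on $[0,\infty)^2$.

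It follows that $f(s)=m(1-s,s)$ is nonnegative and concave on $[0,1]$. In particular, $f(0)\le f(0+)$ and $f(1)\le f(1-)$. Put $F(t)=m(1,t)$ for $t>0$, $\gamma_0=f(0)$ and $\gamma_\infty=f(1)$. It remains to prove that $F$ is operator monotone.

Let $A\in M_n$ be positive definite, let $v\in\mathbb C^n$, and put $b_v=\sum_jv_je_{j,n+1}\in M_{n+1}$. Suppose that a block $M_{n+1}$ carries the density $c(A\oplus1)$, with $c>0$. Diagonalizing $A$ in \eqref{eq:matrix}, we see that a component $b_v$ in this block contributes $c\ip{v}{F(A)v}$. Now let $B\in M_n$ be positive definite too, and let $0<\theta<1$. Give $M_{n+1}\oplus M_{n+1}$ the state whose blocks have densities $c\theta(A\oplus1)$ and $c(1-\theta)(B\oplus1)$, where $c$ is the normalizing constant. Applying \eqref{eq:mono} to the embedding $b\mapsto(b,b)$ and to $b_v$, we get
\[
\theta\ip{v}{F(A)v}+(1-\theta)\ip{v}{F(B)v}\le\ip{v}{F(\theta A+(1-\theta)B)v}.
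\]
Thus $F$ is operator concave, and (O3) applies.
\end{proof}

From now on, $\alpha,F,\gamma_0,\gamma_\infty,f$ and $m$ are those of proposition \ref{prop:finite}. The function $m$ is continuous on the open quadrant and linear on each coordinate axis. It is dominated by the continuous function $\overline m$ on $[0,\infty)^2$ that agrees with it on the open quadrant, and we have $\overline m(x,0)=F(0+)x$ and $\overline m(0,y)=F'(\infty)y$.

\subsection{Reduction to corner elements}

In the spirit of Connes' $2\times2$ matrix trick \cite{Connes}, we associate with an arbitrary object $(\A,\rho)$ the positive semidefinite form
\[
\Q_\rho(a,b)=2\,\C_{\rho_2}(a\otimes e_{12},b\otimes e_{12})\qquad(a,b\in\A).
\]

\begin{proposition}\label{prop:corner}
For every $a\in\A$, one has $\C_\rho(a)=\Q_\rho(a)+(\alpha-F(1))|\rho(a)|^2$.
\end{proposition}

\begin{proof}
Apply lemma \ref{lem:basic}(b) to the idempotents $a\mapsto\rho(a)\I$ on $\A$ and $x\mapsto\I\otimes(\rho\otimes\mathrm{id})(x)$ on $M_2(\A)$. It shows that $\I$ is orthogonal to $\ker\rho$ for both $\C_\rho$ and $\Q_\rho$. The same maps exhibit $\mathbb C$ and $M_2$ as retracts of $\A$ and $M_2(\A)$, so lemma \ref{lem:basic}(a) gives
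\[
\C_\rho(\I)=\alpha,\qquad\Q_\rho(\I)=2m(\tfrac12,\tfrac12)=F(1).
\]
It is therefore enough to prove that $\C_\rho(a)=\Q_\rho(a)$ when $\rho(a)=0$.

The maps $x\mapsto x\otimes\I$ and $\mathrm{id}\otimes\tau$ give $\C_\rho(a)=\C_{\rho_2}(a\otimes\I)$. The map
\[
E([x_{ij}])=\diag(\rho(x_{11})\I,\ x_{22})
\]
is a $\rho_2$-preserving CPU idempotent that annihilates $a\otimes e_{11}$ and fixes $a\otimes e_{22}$. These two elements are thus orthogonal, and
\[
\C_{\rho_2}(a\otimes\I)=\C_{\rho_2}(a\otimes(e_{11}-e_{22}))=\C_{\rho_2}(a\otimes(e_{12}+e_{21})).
\]
The last equality holds because $\rho_2$ is invariant under conjugation by unitaries of $\I\otimes M_2$. Conjugation by $\diag(1,i)$ shows that $a\otimes e_{12}$ and $a\otimes e_{21}$ are orthogonal, and conjugation by $e_{12}+e_{21}$ exchanges them. The right-hand side is therefore $2\,\C_{\rho_2}(a\otimes e_{12})$.
\end{proof}

\subsection{Upper and lower estimates}

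Both estimates rest on a discretization of the polar decomposition that stays within the given $C^*$-algebra.

\begin{lemma}\label{lem:cut}
Let $a$ be an element of a $C^*$-algebra $\B$, and let $\delta>0$. There are numbers $t_0,\dots,t_n\ge0$ and positive matrices $a^{(0)},\dots,a^{(n)}\in M_2(\B)$ such that
\begin{gather}
\sum_ka^{(k)}_{11}=\sum_ka^{(k)}_{22}=\I,\qquad\sum_kt_k\,a^{(k)}_{12}=a,\label{eq:cut1}\\
aa^\dagger\le\sum_kt_k^2\,a^{(k)}_{11}\le aa^\dagger+\delta|a^\dagger|,\qquad
a^\dagger a\le\sum_kt_k^2\,a^{(k)}_{22}\le a^\dagger a+\delta|a| .\label{eq:cut2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $n\ge1$ with $n\delta\ge\|a\|$. Put $t_k=k\delta$ and $g_k(t)=\max(0,1-|t-t_k|/\delta)$. On $[0,t_n]$ we have
\[
\sum_kg_k(t)=1,\qquad\sum_kt_kg_k(t)=t,\qquad t^2\le\sum_kt_k^2g_k(t)\le t^2+\delta t .
\]
Let $a=u|a|$ be the polar decomposition in a faithful representation of $\B$. Put $a^{(0)}=\diag(g_0(|a^\dagger|),g_0(|a|))$ and, for $k\ge1$,
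\[
a^{(k)}=\begin{pmatrix}u\\ \I\end{pmatrix}g_k(|a|)\begin{pmatrix}u^\dagger&\I\end{pmatrix}
=\begin{pmatrix}g_k(|a^\dagger|)&ug_k(|a|)\\ g_k(|a|)u^\dagger&g_k(|a|)\end{pmatrix}.
\]
For $k\geq1$, the function $g_k(t)/t$ extends continuously to $0$, so $ug_k(|a|)\in\B$. The claims follow by functional calculus.
\end{proof}

Upper bounds obtained by preparing a system from a simpler one occur in Matsumoto's reverse estimation \cite{Matsumoto}. The next result is of a similar kind, with direct sums of copies of $M_2$ as the simpler systems.

\begin{proposition}\label{prop:upper}
Let $v_1,\dots,v_d,w_1,\dots,w_d\in\A$ be positive, with $\sum_iv_i^2=\sum_iw_i^2=\I$. Then, for every $a\in\A$,
\begin{equation}\label{eq:upperweighted}
\Q_\rho\Big(\sum_iv_iaw_i\Big)\le\sum_im\big(\ell(aw_i),r(v_ia)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
\Q_\rho(a)\le m(\ell(a),r(a)).
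\end{equation}
\end{proposition}

\begin{proof}
A positive $c\in M_2(\A)$ can be written as $c_{\mu\nu}=\sum_lz_{l\mu}^\dagger z_{l\nu}$. The map $x\mapsto[x_{\mu\nu}c_{\mu\nu}]$ from $M_2$ to $M_2(\A)$ then equals $\sum_lD_l^\dagger(\I\otimes x)D_l$, with $D_l=\diag(z_{l1},z_{l2})$, so it is completely positive.

Take $t_k$ and $a^{(k)}$ from lemma \ref{lem:cut}. Let $\B=\bigoplus_{i,k}M_2$, with matrix units $e^{i,k}_{\mu\nu}$, and let $V_i=\diag(v_i,w_i)$. By the observation above and \eqref{eq:cut1}, the formula
\[
\Theta(e^{i,k}_{\mu\nu})=V_i\,(a^{(k)}_{\mu\nu}\otimes e_{\mu\nu})\,V_i
\]
defines a CPU map $\Theta\colon\B\to M_2(\A)$. It sends $b=\sum_{i,k}t_ke^{i,k}_{12}$ to $\big(\sum_iv_iaw_i\big)\otimes e_{12}$. The state $\rho_2\circ\Theta$ has a diagonal density, whose $(i,k)$ block is
\[
\tfrac12\diag\big(\rho(v_ia^{(k)}_{11}v_i),\ \rho(w_ia^{(k)}_{22}w_i)\big).
\]
Using \eqref{eq:mono} and \eqref{eq:matrix}, and then the homogeneity and superadditivity of $m$, we obtain
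\[
\Q_\rho\Big(\sum_iv_iaw_i\Big)\le\sum_{i,k}t_k^2\,m\big(\rho(w_ia^{(k)}_{22}w_i),\rho(v_ia^{(k)}_{11}v_i)\big)\le\sum_im(x_i^\delta,y_i^\delta),
\]
where $x_i^\delta=\sum_kt_k^2\rho(w_ia^{(k)}_{22}w_i)$ and $y_i^\delta=\sum_kt_k^2\rho(v_ia^{(k)}_{11}v_i)$. By \eqref{eq:cut2} and the Cauchy--Schwarz inequality,
\[
\ell(aw_i)\le x_i^\delta\le\ell(aw_i)+\delta\,\ell(aw_i)^{1/2},\qquad
r(v_ia)\le y_i^\delta\le r(v_ia)+\delta\,r(v_ia)^{1/2}.
\]
So $(x_i^\delta,y_i^\delta)\to(\ell(aw_i),r(v_ia))$ as $\delta\to0$, and a coordinate whose limit is zero vanishes for every $\delta$. Since $m$ is continuous on the open quadrant and on each axis, \eqref{eq:upperweighted} follows.
\end{proof}

The profile $f$ is bounded, so \eqref{eq:upper} shows that $\Q_\rho(a)\le(\sup f)\|[a]\|^2$. There is thus a unique bounded operator $T\ge0$ on $\K_\rho$ with
\[
\Q_\rho(a)=\ip{[a]}{T[a]}\qquad(a\in\A).
\]

For the lower estimate, we apply lemma \ref{lem:cut} in the commutant and dualize, in the manner of \cite{AC}.

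\begin{proposition}\label{prop:lower}
\begin{enumerate}[(a)]
\item $T\ge\gamma_0(1-X)+\gamma_\infty X$.
\item Suppose that $F\not\equiv0$, and let $u,v\ge0$ satisfy $t/F(t)\le u+vt$ for all $t>0$. Then $T\ge g(X)$, where $g(0)=g(1)=0$ and
\[
g(x)=\frac{x(1-x)}{u(1-x)+vx}\qquad(0<x<1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $a\in\A$ satisfy $\rho(a)=0$, and let $\Phi$ be the compression of $\pi$ to the span of $\Omega,\xi_a,\xi_{a^\dagger}$. In an orthonormal basis starting with $\Omega$, this is a state-preserving CPU map into a matrix algebra with density $e_{11}$. By \eqref{eq:mono} and \eqref{eq:matrix},
\[
\C_\rho(a)\ge\gamma_0\sum_{j\ne1}|\Phi(a)_{j1}|^2+\gamma_\infty\sum_{k\ne1}|\Phi(a)_{1k}|^2=\gamma_0\ell(a)+\gamma_\infty r(a).
\]
This holds for every object. For an arbitrary $a\in\A$, we may therefore apply it to $(M_2(\A),\rho_2)$ and $a\otimes e_{12}$. The result is $\Q_\rho(a)\ge\gamma_0\ell(a)+\gamma_\infty r(a)$.

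(b) Fix $a\in\A$, $y\in\M'$, $\delta>0$ and $0<\varepsilon<1$. Apply lemma \ref{lem:cut} to $y$ in $\M'$, and put
\[
c^{(k)}=(1-\varepsilon)\,y^{(k)}+\frac{\varepsilon}{n+1}\,\I\in M_2(\M').
\]
Define $\Lambda_k\colon M_2(\A)\to M_2$ by
\[
\Lambda_k([x_{ij}])=\Big[\tfrac12\ip{\Omega}{\pi(x_{ij})c^{(k)}_{ij}\Omega}\Big].
\]
Writing $c^{(k)}_{ij}=\sum_lz_{li}^\dagger z_{lj}$ with $z_{li}\in\M'$, the entries become $\frac12\sum_l\ip{z_{li}\Omega}{\pi(x_{ij})z_{lj}\Omega}$. Hence $\Lambda_k$ is completely positive. The matrix $D_k=\Lambda_k(\I)=\diag(\lambda_k,\mu_k)$ is invertible, and $\sum_k\Tr\Lambda_k=\rho_2$ by \eqref{eq:cut1}. Therefore
\[
x\mapsto\bigoplus_kD_k^{-1/2}\Lambda_k(x)D_k^{-1/2}
\]
is a state-preserving CPU map from $(M_2(\A),\rho_2)$ to $\bigoplus_kM_2$ with density $\bigoplus_kD_k$. It sends $a\otimes e_{12}$ to $\bigoplus_k\zeta_k(\lambda_k\mu_k)^{-1/2}e_{12}$, where $\zeta_k=\frac12\ip{\Omega}{\pi(a)c^{(k)}_{12}\Omega}$. By \eqref{eq:mono} and \eqref{eq:matrix},
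\[
\tfrac12\Q_\rho(a)\ge\sum_k|\zeta_k|^2\,\frac{m(\mu_k,\lambda_k)}{\lambda_k\mu_k}
=\sum_k|\zeta_k|^2\,\frac{F(\lambda_k/\mu_k)}{\lambda_k}\ge\sum_k\frac{|\zeta_k|^2}{u\mu_k+v\lambda_k}.
\]
The Cauchy--Schwarz inequality now gives
\[
\Big|\sum_kt_k\zeta_k\Big|^2\le\tfrac12\Q_\rho(a)\sum_kt_k^2(u\mu_k+v\lambda_k).
\]
By \eqref{eq:cut1}, $\sum_kt_k\zeta_k=\frac12(1-\varepsilon)\ip{y^\dagger\Omega}{\xi_a}$. Let $\varepsilon\to0$ and then $\delta\to0$. By \eqref{eq:cut2}, $\sum_kt_k^2\mu_k$ tends to $\frac12\|y\Omega\|^2$ and $\sum_kt_k^2\lambda_k$ tends to $\frac12\|y^\dagger\Omega\|^2$. In view of (M2), we have proved
\begin{equation}\label{eq:dual}
|\ip{\eta}{p\xi_a}|^2\le\Q_\rho(a)\big(u\|\Delta^{-1/2}\eta\|^2+v\|\eta\|^2\big)
\end{equation}
for $\eta=y^\dagger\Omega$. Since these vectors form a core, \eqref{eq:dual} holds for all $\eta$ in the domain of $\Delta^{-1/2}$.

Let $\psi_N(t)=t/(u+vt)$ on $[1/N,N]$ and $\psi_N=0$ elsewhere, and take $\eta=\psi_N(\Delta)p\xi_a$. Both $\ip{\eta}{p\xi_a}$ and the bracket in \eqref{eq:dual} are then equal to $\ip{p\xi_a}{\psi_N(\Delta)p\xi_a}$, so this number is at most $\Q_\rho(a)$. Letting $N\to\infty$, we get
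\[
\int\frac{t}{u+vt}\,d\|E_tp\xi_a\|^2\le\Q_\rho(a).
\]
The function $g$ is bounded, because $0\le g\le f$. By \eqref{eq:dictionary}, the left-hand side is $\ip{[a]}{g(X)[a]}$.
\end{proof}

\subsection{The classification theorem}

The following lemma turns tangent estimates into an identity. It does not assume that $S$ commutes with $X$.

\begin{lemma}\label{lem:rigid}
Let $S$ and $X$ be bounded self-adjoint operators on a Hilbert space, with $0\le X\le1$. Let $J\subseteq[0,1]$ be an interval, and suppose that there is $\kappa>0$ such that
\[
-\kappa(X-s)^2\le S\le\kappa(X-s)^2\qquad\text{for all }s\in J .
\]
Then $S\,1_J(X)=0$.
\end{lemma}

\begin{proof}
Fix $s\in J$ and put $Y=X-s$. For any vectors $\xi,\eta$,
\[
4\operatorname{Re}\ip{\xi}{S\eta}=\ip{\xi+\eta}{S(\xi+\eta)}-\ip{\xi-\eta}{S(\xi-\eta)}\le2\kappa\big(\|Y\xi\|^2+\|Y\eta\|^2\big).
\]
Replacing $(\xi,\eta)$ with $(c\xi,c^{-1}\eta)$, optimizing over $c>0$, and adjusting the phase of $\xi$, we get $|\ip{\xi}{S\eta}|\le\kappa\|Y\xi\|\|Y\eta\|$. Since $\|Y\|\le1$, this implies $\|S\eta\|\le\kappa\|(X-s)\eta\|$.

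Split $J$ into $N$ disjoint intervals $J_i$ of length at most $1/N$, and use a point $s\in J_i$ on the $i$-th piece. Then
\[
\|S\,1_J(X)\eta\|\le\sum_{i=1}^N\frac{\kappa}{N}\,\|1_{J_i}(X)\eta\|\le\frac{\kappa}{\sqrt N}\,\|\eta\| .
\]
Now let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a monotone field on an admissible category $\D$. There is a unique datum $(\alpha,F,\gamma_0,\gamma_\infty)$ such that
\begin{equation}\label{eq:sandwich}
\C^{\min}_\rho\le\C_\rho\le\C^{\max}_\rho
\end{equation}
at every object of $\D$. Conversely, for every datum, both bounds are monotone fields on $\NCP$. Moreover:
\begin{enumerate}[(i)]
\item At every $W^*$-object, the two bounds coincide, and $\C_\rho$ is given by \eqref{eq:minexplicit}. If all objects of $\D$ are $W^*$-objects, the monotone fields on $\D$ therefore correspond bijectively to the data.
\item Every monotone field on $\fNCP$ extends to $\NCP$. The extension is unique \textbf{if and only if} $\gamma_0=F(0+)$ and $\gamma_\infty=F'(\infty)$.
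\end{enumerate}
\end{theorem}

\begin{proof}
Take the datum of proposition \ref{prop:finite}, fix an object $(\A,\rho)$, and put $S=T-f(X)$. By proposition \ref{prop:corner} and equations \eqref{eq:min} and \eqref{eq:max}, the inequalities \eqref{eq:sandwich} are equivalent to
\begin{equation}\label{eq:goal}
0\le S\le j_0(P_0-Z_0)+j_1(P_1-Z_1).
\end{equation}
If $F\equiv0$, then $f=0$, and $T=0$ by \eqref{eq:upper}. We may thus assume that $F>0$.

\emph{Step 1: $SP=0$.} For $s\in(0,1)$, let $f_s^+(x)=f(s)+f'(s)(x-s)$. By concavity, $f\le f_s^+$ on $[0,1]$. Since $f_s^+$ is affine, \eqref{eq:upper} gives $T\le f_s^+(X)$.

By (O1) and (O2), the function $t/F(t)$ is smooth, positive, nondecreasing and concave. Its tangent line $u_s+v_st$ at the point $s/(1-s)$ therefore dominates it, and has $u_s,v_s\ge0$. Let $f_s^-$ be the function $g$ of proposition \ref{prop:lower}(b) for this line. Then $f_s^-\le f$ on $[0,1]$, with equality at $s$, and $f_s^-(X)\le T$.

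The function $d_s(x)=f_s^+(x)-f_s^-(x)$ is nonnegative and is smooth in $(s,x)\in(0,1)^2$. It vanishes at $x=s$, so its $x$-derivative vanishes there too. Let $J\subset(0,1)$ be a compact interval. Then there is $\kappa>0$ with
\[
d_s(x)\le\kappa(x-s)^2\qquad(s\in J,\ x\in[0,1]).
\]
Indeed, this follows from Taylor's formula when $x$ lies in a compact interval of $(0,1)$ containing $J$ in its interior, and from the boundedness of $d_s\le f_s^+$ for the remaining $x$. Both $T$ and $f(X)$ lie between $f_s^-(X)$ and $f_s^+(X)$, so
\[
\pm S\le d_s(X)\le\kappa(X-s)^2\qquad(s\in J).
\]
Lemma \ref{lem:rigid} gives $S\,1_J(X)=0$. Letting $J$ exhaust $(0,1)$, we obtain $SP=0$. As $S$ is self-adjoint, this means that $S=P_\partial SP_\partial$, where $P_\partial=P_0+P_1$.

\emph{Step 2: $0\le S\le j_0P_0+j_1P_1$.} Compressing proposition \ref{prop:lower}(a) by $P_\partial$, we get
\[
P_\partial TP_\partial\ge\gamma_0P_0+\gamma_\infty P_1=f(X)P_\partial ,
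\]
so $S\ge0$. By Kaplansky's theorem, there is a net $(h_\iota)$ in $\A$ with $0\le h_\iota\le\I$ and $\pi(h_\iota)\to p$ strongly. Put $k_\iota=(\I-h_\iota^2)^{1/2}$, so that $\pi(k_\iota)\to q$ strongly. For $a\in\A$, inequality \eqref{eq:upperweighted} gives
\[
\Q_\rho(k_\iota ah_\iota+h_\iota ak_\iota)\le\overline m\big(\ell(ah_\iota),r(k_\iota a)\big)+\overline m\big(\ell(ak_\iota),r(h_\iota a)\big).
\]
By lemma \ref{lem:K}, $[k_\iota ah_\iota+h_\iota ak_\iota]\to P_\partial[a]$ in $\K_\rho$. The right-hand side tends to $\overline m(\ell(a),0)+\overline m(0,r(a))$. Hence
\[
P_\partial TP_\partial\le F(0+)(1-X)+F'(\infty)X .
\]
Compressing once more by $P_\partial$ and subtracting $f(X)P_\partial$, we find $S\le j_0P_0+j_1P_1$.

\emph{Step 3: $SZ_0=SZ_1=0$.} For $b\in\N_\rho^\dagger$, inequality \eqref{eq:upper} reads $\Q_\rho(b)\le\gamma_0\ell(b)=\ip{[b]}{f(X)[b]}$. Since $S\ge0$, it follows that $S[b]=0$. The same argument, with $\gamma_\infty r(b)$, applies to $b\in\N_\rho$. We may thus compress the inequalities of step 2 by $1-Z_0-Z_1$ without changing $S$, and this gives \eqref{eq:goal}.

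\emph{Conclusion.} The converse statement is proposition \ref{prop:models}. At a $W^*$-object, $\C_\rho^{\min}=\C_\rho^{\max}$ by lemma \ref{lem:K}. In particular, any datum satisfying \eqref{eq:sandwich} can be read off from $\C$: the constant $\alpha$ is the value at $1\in\mathbb C$, and $f(s)$ is the value at $e_{12}$ for the state on $M_2$ with density $\diag(s,1-s)$, for $0\le s\le1$. This proves uniqueness and (i).

A monotone field on $\fNCP$ is extended by both $\C^{\min}$ and $\C^{\max}$, and all its extensions have the same datum. If $j_0=j_1=0$, they are all equal by \eqref{eq:sandwich}. Otherwise, $\C^{\min}\ne\C^{\max}$ by remark \ref{rem:example}. This proves (ii).
\end{proof}

We now specialize to the fields considered in \cite{CDG}.

\begin{theorem}\label{thm:cov}
\begin{enumerate}[(i)]
\item Let $\D$ be an admissible category of $W^*$-objects, for instance $\fNCP$ or $\wNCP$. A family $\C$ is a field of covariances on $\D$ \textbf{if and only if} it is given by \eqref{eq:CDG}, for a constant $\alpha>0$ and a function $F\colon[0,\infty)\to(0,\infty)$ that is operator monotone on $(0,\infty)$ and satisfies $F(0)\le F(0+)$. The pair $(\alpha,F)$ is unique, and the field is closable.
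\item Let $\C$ be a field of covariances on $\fNCP$ with $F(0)=F(0+)$. Then \eqref{eq:CDG} is its only extension to a closable field of covariances on $\NCP$. It is its only extension to a field of covariances on $\NCP$ if and only if $F'(\infty)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\C$ be a field of covariances, and consider its datum. For the state on $M_2$ with density $e_{11}$, we have $e_{12}\in\N_\rho$ and $e_{21}\notin\N_\rho$, and the values of $\C_\rho$ at these elements are $\gamma_\infty$ and $\gamma_0$. Hence $\gamma_\infty=0$ and $\gamma_0>0$. Clearly $\alpha>0$ as well. If we set $F(0)=\gamma_0$, then \eqref{eq:minexplicit} becomes \eqref{eq:CDG}.

Conversely, let $(\alpha,F)$ be as stated, and consider the datum $(\alpha,F,F(0),0)$. At every object of $\NCP$, the form $\C^{\min}_\rho$ is \eqref{eq:CDG}. It vanishes on $\N_\rho$, and it satisfies $\C_\rho^{\min}(a)\ge\min(\alpha,F(0))\,\ell(a)$. So $\C^{\min}$ is a field of covariances. It is closable, since each of its forms is a restriction of a closed form. Uniqueness follows from theorem \ref{thm:main}.

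(ii) Here $j_0=0$ and $j_1=F'(\infty)$. The form $\C^{\max}_\rho$ dominates $\C^{\min}_\rho$ and vanishes on $\N_\rho$, so $\C^{\max}$ is a field of covariances as well. The last assertion therefore follows from theorem \ref{thm:main} and remark \ref{rem:example}.

Let now $\C$ be a closable extension. By \eqref{eq:goal},
\[
\C_\rho(a)=\C^{\min}_\rho(a)+\ip{[a]}{S[a]},\qquad0\le S\le j_1P_1 .
\]
Given $\eta\in P_1\K_\rho$, choose $a_n\in\A$ with $[a_n]\to\eta$. Then $\|\xi_{a_n}\|^2\to\ip{\eta}{(1-X)\eta}=0$, and $\C_\rho(a_n-a_k)\to0$ as $n,k\to\infty$. Closability gives $\C_\rho(a_n)\to0$, whence $\ip{\eta}{S\eta}=0$. Thus $S=0$.
\end{proof}

\begin{remark}[The role of continuity]
By the main theorem of \cite{CDG}, the fields in theorem \ref{thm:cov}(ii) are exactly those called continuous there. The continuity assumption is thus not redundant: the function with $F(0)=\frac12$ and $F=1$ on $(0,\infty)$ defines a discontinuous field of covariances. However, theorem \ref{thm:cov}(i) shows that a jump at $0$ is the only way in which continuity can fail.
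\end{remark}

\section{Monotone metric tensors on \texorpdfstring{$W^*$}{W*}-algebras}\label{sec:metrics}

The theorems of Čencov and Petz concern tangent vectors rather than observables. In infinite dimensions, one cannot simply pass from one picture to the other by inverting forms, since a metric is not known in advance to be closable. We use the commutant instead. It is important here that theorem \ref{thm:main} allows degenerate forms.

Let $\rho$ be a faithful normal state on a $W^*$-algebra $\M$, which we identify with its GNS image. Let $V_\rho$ be the linear span of the positive functionals dominated by multiples of $\rho$. Its Hermitian elements $\omega$ with $\omega(\I)=0$ are the velocities of the straight lines $\rho+t\omega$ that consist of states for small $|t|$. By the commutant Radon--Nikodym theorem \cite[theorem 2.3.19]{BR}, the map
\[
y\mapsto\omega_y,\qquad\omega_y(x)=\ip{\Omega}{xy\Omega},
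\]
is a linear bijection from $\M'$ onto $V_\rho$.

\begin{definition}
A \emph{monotone metric} assigns an inner product $\mathcal G_\rho$ on $V_\rho$ to every faithful normal state of every $W^*$-algebra, so that
\[
\mathcal G_{\rho\circ\Phi}(\omega\circ\Phi)\le\mathcal G_\rho(\omega)\qquad(\omega\in V_\rho)
\]
for every normal CPU map $\Phi$ such that $\rho\circ\Phi$ is faithful.
\end{definition}

We need the duality of Accardi and Cecchini \cite[proposition 3.1]{AC}. Let $\B_1,\B_2$ be von Neumann algebras with cyclic and separating unit vectors $\Omega_1,\Omega_2$, and let $\Psi\colon\B_1\to\B_2$ be a normal CPU map preserving the vector states. Then there is a normal CPU map $\Psi'\colon\B_2'\to\B_1'$, also preserving the vector states, such that
\begin{equation}\label{eq:AC}
\ip{\Omega_1}{\Psi'(x)y\Omega_1}=\ip{\Omega_2}{x\Psi(y)\Omega_2}\qquad(x\in\B_2',\ y\in\B_1).
\end{equation}

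\begin{theorem}\label{thm:petz}
A family $\mathcal G$ is a monotone metric \textbf{if and only if}
\begin{equation}\label{eq:metric}
\mathcal G_\rho(\omega_y)=\|F(\Delta_\rho)^{-1/2}y^\dagger\Omega\|^2+\big(\beta-F(1)^{-1}\big)|\omega_y(\I)|^2\qquad(y\in\M')
\end{equation}
for a constant $\beta>0$ and an operator monotone function $F\colon(0,\infty)\to(0,\infty)$. The pair $(\beta,F)$ is unique.
\end{theorem}

\begin{proof}
Let $\sigma$ be the vector state of $\Omega$ on $\M'$. Its modular operator is $\Delta_\rho^{-1}$. With $J$ the modular conjugation, we have $y\Omega=J\Delta_\rho^{-1/2}y^\dagger\Omega$ for $y\in\M'$, and $J\Delta_\rho J=\Delta_\rho^{-1}$ \cite[section 2.5.2]{BR}. Put $G(t)=t/F(t)$. Then
\[
\|G(\Delta_\rho^{-1})^{1/2}y\Omega\|=\|F(\Delta_\rho)^{-1/2}y^\dagger\Omega\| .
\]
Thus \eqref{eq:metric} says that $\mathcal G_\rho(\omega_y)=\C^{\min}_\sigma(y)$ for any datum with first two entries $(\beta,G)$; the other two entries play no role at faithful normal states. By (O2), $F$ is a positive operator monotone function if and only if $G$ is.

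Suppose that \eqref{eq:metric} holds. The forms are positive definite, since $\beta>0$ and $G(\Delta_\rho^{-1})$ is injective. By \eqref{eq:AC}, we have $\omega_y\circ\Phi=\omega_{\Phi'(y)}$, so monotonicity follows from proposition \ref{prop:models}.

Conversely, let $\mathcal G$ be a monotone metric. Given a $W^*$-object $(\B,\sigma)$, let $e$ be the support of $\sigma$, and represent $e\B e$ on the GNS space of the restriction of $\sigma$. Let $\rho$ be the vector state on $\M=(e\B e)'$, and define
\[
\C_\sigma(y)=\mathcal G_\rho(\omega_{eye})\qquad(y\in\B).
\]
We claim that $\C$ is a monotone field on $\wNCP$. Let $\Psi\colon\B_1\to\B_2$ be normal and CPU, with $\sigma_2\circ\Psi=\sigma_1$, and let $e_1,e_2$ be the supports. Since $\sigma_2$ is faithful on $e_2\B_2e_2$, we have $e_2\Psi(\I-e_1)e_2=0$. The Kadison--Schwarz inequality then gives
\[
e_2\Psi(y)e_2=e_2\Psi(e_1ye_1)e_2\qquad(y\in\B_1).
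\]
So $\Psi_0=e_2\Psi(\cdot)e_2$ is a normal state-preserving CPU map from $e_1\B_1e_1$ to $e_2\B_2e_2$. By \eqref{eq:AC},
\[
\omega_{e_1ye_1}\circ\Psi_0'=\omega_{e_2\Psi(y)e_2},
\]
and the claim follows from the monotonicity of $\mathcal G$ under $\Psi_0'$.

By theorem \ref{thm:main}(i), $\C=\C^{\min}$ for a unique datum $(\beta,G,\gamma_0,\gamma_\infty)$. Since $\mathcal G$ is positive definite, $\beta>0$ and $G\not\equiv0$. Finally, given any faithful normal state $\rho$ on a $W^*$-algebra $\M$, take $\B=\M'$ with its vector state. As $\mathcal G$ is invariant under state-preserving isomorphisms, we obtain $\mathcal G_\rho(\omega_y)=\C^{\min}_\sigma(y)$, which is \eqref{eq:metric}.
\end{proof}

Let us spell out two familiar cases, for Hermitian $\omega$ with $\omega(\I)=0$. If $\M$ is commutative, then $\Delta_\rho=1$, and \eqref{eq:metric} is the Fisher--Rao expression
\[
\mathcal G_\rho(\omega)=\frac1{F(1)}\int\Big(\frac{d\omega}{d\rho}\Big)^2d\rho .
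\]
If $\M=M_n$, $\rho$ has density $\diag(p_1,\dots,p_n)$, and $\omega=\Tr(Y\,\cdot\,)$, then it is Petz's expression
\[
\mathcal G_\rho(\omega)=\sum_{j,k}\frac{|Y_{jk}|^2}{p_kF(p_j/p_k)} .
\]

\begin{remark}[Real tensors]
Suppose that a monotone family of real inner products is given only on the Hermitian parts of the spaces $V_\rho$. Its sesquilinear extension satisfies $\mathcal G_\rho(\omega+i\omega')=\mathcal G_\rho(\omega)+\mathcal G_\rho(\omega')$ for Hermitian $\omega,\omega'$, so it is a monotone metric, and it is invariant under taking adjoints. Evaluating on the off-diagonal matrix units of $M_2$ gives $F(t)=tF(t^{-1})$. Real monotone metrics are therefore also of the form \eqref{eq:metric}, with $F$ satisfying Petz's symmetry condition.
\end{remark}

\section{Conclusions and future work}\label{sec:concl}

On $W^*$-algebras with normal states, monotonicity alone classifies covariances and metric tensors, and passing to infinite dimensions introduces no new parameter. The values on $\mathbb C$ and on $M_2$ determine everything, also for non-injective algebras and for algebras of type III. On $C^*$-algebras, the same is true of the part of a field carried by the positive spectrum of the modular operator. Any further freedom is confined to the projections $P_0-Z_0$ and $P_1-Z_1$, which measure the failure of the Gelfand ideal of $\rho$ to be dense in that of its normal extension.

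Two questions are not settled here. When a jump is nonzero, we have found the smallest and the largest extension to $\NCP$, but we have not parametrized the fields between them. Also, our argument needs non-tracial states and the passage from $\A$ to $M_2(\A)$, so it does not classify fields defined only on commutative algebras or only on tracial states. It would be interesting to know whether every monotone field on those smaller categories is the restriction of one on $\NCP$.

\end{document}
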